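\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Stillman's conjecture on smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Stillman's conjecture and the small subalgebra theorem of
Ananyan--Hochster over coordinate rings of smooth complete intersections
in characteristic zero. An ideal generated by $k$ forms of degree at most
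$d$ has finite projective dimension, bounded in terms of $k$ and $d$ only,
once the dimension of the variety exceeds a linear function of the number
of its equations of degree less than $d$. The remaining equations are
arbitrary in number and in degree. We then combine this result with a
converse to B\'ezout's theorem to show that, on a smooth complete
intersection $X$ of fixed codimension and large dimension, every subvariety
of bounded codimension whose degree is a bounded multiple of $\deg X$ is
cut out by a subvariety of the ambient projective space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Complete intersections and small subalgebras}

Let $K$ be an algebraically closed field of characteristic zero and let
$S=K[x_0,\ldots,x_N]$. Throughout this paper,
\[ R=S/(F_1,\ldots,F_s), \]
where $F_1,\ldots,F_s$ is a regular sequence of forms of degrees
$2\leq D_1\leq\cdots\leq D_s$, and $X=\Proj R$ is smooth of dimension
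$n=N-s\geq 1$. We allow $s=0$. We write $c_d(R)$ for the number of $j$ with
$D_j<d$, and we call $R$ {\em $(d,B)$-large} if
\[ n\geq B\,(c_d(R)+1). \]
A {\em prime sequence} in $R$ is a regular sequence $g_1,\ldots,g_r$ of
forms of positive degree such that $R/(g_1,\ldots,g_r)$ is a domain. Our
main result is the following.

\begin{thm}\label{thm:Small}
For all $k$ and $d$ there exists a $B=B(k,d)$ with the following property.
If $R$ is $(d,B)$-large, then any $k$ forms in $R$ of degree at most $d$
lie in a subalgebra generated by a prime sequence of at most $B$ forms of
degree at most $d$.
\end{thm}

The length of the prime sequence does not depend on $X$, and equations of
degree at least $d$ do not enter the hypothesis. For instance, the theorem
covers all smooth hypersurfaces of dimension at least $2B$, whatever their
degree. For $d=2$ it covers all smooth complete intersections of dimension
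at least $B$.

\subsection*{Stillman's conjecture}

Stillman conjectured that the projective dimension of an ideal in a
polynomial ring is bounded in terms of the number and the degrees of its
generators. Ananyan--Hochster \cite{AH} proved this by establishing the
case $s=0$ of Theorem~\ref{thm:Small}, in all characteristics. Further
proofs are due to Erman--Sam--Snowden \cite{ESS} and to
Draisma--Laso\'n--Leykin \cite{DLL}, who show that only finitely many
generic initial ideals occur and give an algorithm that lists them.
Explicit bounds are in \cite{CLM}.

For $s>0$ the ring $R$ is singular, so there is no a priori reason for
the resolution of an ideal to be finite. Nevertheless, it turns out that
the same resolutions occur as over a polynomial ring.

\begin{cor}\label{cor:Stillman}
Let $R$ be $(d,B(k,d))$-large and let $I\subseteq R$ be a proper ideal
generated by $k$ forms of degree at most $d$. Then these forms have lifts
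to $S$ that generate an ideal $\tilde I$ for which $F_1,\ldots,F_s$ is a
regular sequence on $S/\tilde I$. The projective dimension of $R/I$ over
$R$ is at most $B(k,d)$. The Betti tables over $R$ of such ideals are
precisely the finitely many Betti tables of such ideals in polynomial rings
over $K$.
\end{cor}

So the optimal Stillman bound over $R$ equals the optimal bound over
polynomial rings. Some hypotheses on $X$ are certainly needed. Modulo
$x_0x_1-x_2x_3$, in any number of variables, the ideal $(x_0,x_2)$ has
infinite projective dimension. So does the ideal of a maximal linear space
on a smooth quadric in $\PP^{2k-1}$, which is generated by $k$ linear
forms. Nor can $X$ be an arbitrary smooth variety: Veronese embeddings turn
forms of any degree into linear forms, and three forms of the same degree
can have arbitrarily large projective dimension \cite{McCullough}.

Forms in quotients of polynomial rings have been studied from this angle
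before. Oliveira--Sengupta \cite{OS} work modulo sequences of high
strength, and Lampert--Ziegler \cite{LZ} and Lampert \cite{Lampert} develop
a theory of rank relative to a collection of forms. In that work the forms
that are divided out have bounded degrees, and the required rank grows with
their number. The point of Theorem~\ref{thm:Small} is that $B$ depends on
neither. Applying \cite{AH} to the given forms together with the $F_j$ does
not achieve this.

Our proof follows the scheme of \cite{AH}: high strength forces a small
singular locus, and forms of low strength can be traded for forms of lower
degree. In a polynomial ring the first step is an induction on the degree
that uses partial derivatives, and these are not defined on $R$. They are,
however, defined after restriction to a polar variety of $X$, which is
again a smooth complete intersection. The main new step lifts equations
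from polar varieties back to $X$ (Proposition~\ref{prop:Lift}). It is in
the tradition of Laudal's lemma \cite{Laudal}; patching over several sets
of derivatives of the equations also plays a role in \cite{LZ}.

We do not settle whether $n\geq B$ alone suffices in
Theorem~\ref{thm:Small}, nor do we treat positive characteristic.

\subsection*{Subvarieties of bounded degree}

Over a polynomial ring, Stillman's conjecture implies that prime ideals of
given height and degree have finitely many Betti tables \cite{CCMPV}. The
reason is that a variety of degree $e$ is cut out by forms of degree $e$.
For a subvariety $Z$ of $X$ the natural measure of size is
$\deg Z/\deg X$, and it is no longer clear that $Z$ has any equations of
bounded degree. Our second theorem shows that it does.

\begin{thm}\label{thm:Subvarieties}
For all $b,s,e$ there exists an $n_0$ with the following property. Let
$X\subseteq\PP^N$ be a smooth complete intersection of codimension $s$ and
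dimension at least $n_0$, of arbitrary multidegree. Let $Z\subseteq X$ be
an integral closed subvariety of codimension $b$ with
$\deg Z\leq e\deg X$. Then there is an integral variety $W\subseteq\PP^N$
such that $F_1,\ldots,F_s$ is a regular sequence on $S/I_W$ and
\[ I_Z=I_W+(F_1,\ldots,F_s). \]
If $Z$ is a local complete intersection, then it is a complete
intersection.
\end{thm}

For $b=1$ this is contained in the Grothendieck--Lefschetz theorem. For
$s=0$ and smooth $Z$, the last sentence is the bounded-degree case of
Hartshorne's conjecture; see \cite{Hartshorne,ESSH}. Here the degree of $Z$
is unbounded. Statements of this kind for {\em general} hypersurfaces of
large degree go back to Wu \cite{Wu}; see also \cite{CY}.

\subsection*{Organization}

Section~\ref{sec:Prime} collects two facts on prime sequences. In
Section~\ref{sec:Polar} we lift equations from polar varieties, and in
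Section~\ref{sec:Small} we use this to prove Theorem~\ref{thm:Small} and
Corollary~\ref{cor:Stillman}. In Section~\ref{sec:Bezout} we transfer a
converse to B\'ezout's theorem from $\PP^N$ to $X$. Finally,
Section~\ref{sec:Subvarieties} contains the proof of
Theorem~\ref{thm:Subvarieties}.

\section{Prime sequences}\label{sec:Prime}

The ring $R$ is a Cohen--Macaulay normal domain, so the empty sequence is
prime. The following lemma is standard; compare \cite{AH}.

\begin{lm}\label{lm:Extend}
Let $g_1,\ldots,g_r$ be a prime sequence in $R$. Then $A=K[g_1,\ldots,g_r]$
is a polynomial ring over which $R$ is free. For every homogeneous prime
ideal $\fq\subseteq A$, the ideal $\fq R$ is prime of the same height.
\end{lm}

\begin{proof}
The first statement holds for every homogeneous regular sequence. Filter
$R/\fq R$ by the ideals generated by $(A/\fq)_{\geq j}$. By freeness, the
associated graded ring is $(A/\fq)\otimes_K R/(g_1,\ldots,g_r)$. This is a
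domain, since $K$ is algebraically closed. Hence $\fq R$ is prime, and its
height equals that of $\fq$ by flatness.
\end{proof}

We write $T(d)$ for the statement of Theorem~\ref{thm:Small} for a fixed
$d$, all $k$, and all $R$. It will be proved by induction on $d$, the case
$d=0$ being trivial. The induction uses the following consequence, which
for polynomial rings is due to Caviglia--De Stefani \cite{CDS}.

\begin{lm}\label{lm:Generators}
Assume $T(d)$. For every $b$ there exists an $E$ such that, if $R$ is
$(d,E)$-large, then every homogeneous prime ideal $\fp\subseteq R$ of
height at most $b$ has at most $E$ minimal generators of degree at most
$d$.
\end{lm}

\begin{proof}
We construct subalgebras $K=A_0\subseteq A_1\subseteq\cdots$ generated by
prime sequences of forms of degree at most $d$. By Lemma~\ref{lm:Extend},
$\fp_i:=(\fp\cap A_i)R$ is prime. If $\fp\setminus\fp_i$ contains a form
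$f$ of degree at most $d$, then we obtain $A_{i+1}$ by applying $T(d)$ to
$f$ and the generators of $A_i$. As
$\fp_i\subsetneq\fp_{i+1}\subseteq\fp$, the process stops at some
$i\leq b$. The number of generators of this $A_i$, and the largeness
needed along the way, are bounded in terms of $b$ and $d$. In degrees at
most $d$, the ideal $\fp$ is generated by a subspace of $(A_i)_{\leq d}$,
and this space has bounded dimension.
\end{proof}

\section{Polar varieties}\label{sec:Polar}

Fix $d\geq1$ and set $c:=c_d(R)$, so that $F_1,\ldots,F_c$ are the
equations of degree less than $d$. Set $V:=K^{N+1}$. As $X$ is smooth, the
gradients $\nabla F_j(x)\in V^*$, $j=1,\ldots,s$, are linearly independent
at each $x\in X$. Let $N_x\subseteq V^*$ be the span of the first $c$ of
them. For $v\in V$ we define the {\em polar variety}
\[ Y_v:=\{x\in X\mid \partial_vF_1(x)=\cdots=\partial_vF_c(x)=0\}
=\{x\in X\mid v\in N_x^\perp\}, \]
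with the scheme structure given by these equations.

\begin{lm}\label{lm:Bertini}
Let $m\geq2$ and let $Z\subseteq X$ be an integral subvariety with
$\dim Z>2mc$. Let $U$ be a space of forms of a single degree, with
$\dim U\leq m$, no nonzero element of which vanishes on $Z$. Then for
general $v\in V$:
\begin{enumerate}
\item $Z\cap Y_v$ is integral of dimension $\dim Z-c$, and smooth if $Z$
is smooth; and
\item no nonzero element of $U$ vanishes on $Z\cap Y_v$.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume that $c>0$. The spaces $N_x$ form a subbundle of
$V^*\otimes\cO_X$ isomorphic to $\bigoplus_{j\leq c}\cO_X(1-D_j)$. Its dual
is ample, so the map from its bundle of lines to $\PP(V^*)$ is finite.
Hence for every subspace $L\subseteq V^*$ we have
\begin{equation}\label{eq:Gauss}
\dim\{x\in X\mid N_x\cap L\neq0\}<\dim L.
\end{equation}

For $1\leq l\leq m$ consider
\[ \Gamma_l:=\{(z_1,\ldots,z_l,v)\in Z^l\times V\mid
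z_1,\ldots,z_l\in Y_v\}. \]
It surjects onto $V$, because $\dim Z\geq c$. We claim that it is
irreducible. Let $\Sigma\subseteq Z^l$ be the closed set where the sum of
the $N_{z_i}$ is not direct. At a point of $\Sigma$, some $N_{z_i}$ meets
the sum of the others, so $\dim\Sigma<(l-1)(\dim Z+c)$ by
\eqref{eq:Gauss}. On the other hand, every component of $\Gamma_l$ has
dimension at least $l(\dim Z-c)+\dim V$, which is larger than
$\dim\Sigma+\dim V$. So no component lies over $\Sigma$. Over the
complement of $\Sigma$, the variety $\Gamma_l$ is a vector bundle, and the
claim follows.

Now $\Gamma_1$ is a vector bundle over $Z$. In characteristic zero, the
general fibre of $\Gamma_1\to V$ is therefore reduced of dimension
$\dim Z-c$, and smooth if $Z$ is. It is irreducible because
$\Gamma_2=\Gamma_1\times_V\Gamma_1$ is. This proves (1). For (2), the
tuples in $Z^m$ on which no nonzero element of $U$ vanishes form a nonempty
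open set. Its preimage in $\Gamma_m$ is dense and hence dominates $V$.
\end{proof}

\begin{prop}\label{prop:Lift}
Assume $T(d-1)$. For every $b$ there exists a $B$ such that the following
holds if $R$ is $(d,B)$-large. Let $X'\subseteq X$ be defined by a prime
sequence $u$, and let $Z\subseteq X'$ be an integral subvariety of
codimension at most $b$ in $X$. Suppose that, for general $v$, some form of
degree less than $d$ vanishes on $Z\cap Y_v$ but not on $X'\cap Y_v$. Then
some form of degree less than $d$ vanishes on $Z$ but not on $X'$.
\end{prop}

\begin{proof}
Again we may assume that $c>0$. Let $E\geq2$ be as in
Lemma~\ref{lm:Generators} for $b$ and $d-1$, and set $M:=(d+1)^{dE}$. We
choose $B$ so large that $n\geq B(c+1)$ implies
\[ n-b-Mc>2Ec\quad\text{and}\quad n-Mc\geq E\,((M+1)c+1). \]
Take a general tuple $(v_1,\ldots,v_M)\in V^M$. For
$I\subseteq\{1,\ldots,M\}$ set
\[ Y_I:=\bigcap_{i\in I}Y_{v_i},\qquad X'_I:=X'\cap Y_I,\qquad
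Z_I:=Z\cap Y_I. \]
Let $J_I$ be the ideal of $R':=R/(u)$ generated by the $\partial_{v_i}F_j$
with $i\in I$ and $j\leq c$. We will apply Lemma~\ref{lm:Bertini}, with
$m=E$, to one $v_i$ at a time. Its conclusions are constructible conditions
on the tuple, so they hold for all $I$ and all $i\notin I$ simultaneously.

By part (1) of that lemma, $Y_I$, $X'_I$ and $Z_I$ are integral of the
expected dimensions, and $Y_I$ is smooth. In particular, the
$\partial_{v_i}F_j$ form a regular sequence in $R'$, and $R'/J_I$ is the
homogeneous coordinate ring of $X'_I$. Moreover, $Y_I$ is a smooth complete
intersection with at most $(M+1)c$ equations of degree less than $d-1$.
After eliminating the linear ones, we see that its coordinate ring is
$(d-1,E)$-large.

First we show that the equations of $Z_I$ in $X'_I$ stabilize. Let $k_I$ be
the least degree of a nonzero form in $R'/J_I$ that vanishes on $Z_I$, and
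let $U_I\subseteq R'/J_I$ be the space of all forms of that degree that
vanish on $Z_I$. By generality, $k_I$ and $\dim U_I$ depend only on $|I|$.
Suppose that $k_I<d$, as is the case for $|I|=1$ by assumption. A basis of
$U_I$ lifts to part of a minimal generating set of the prime ideal of $Z_I$
in $Y_I$, which has height at most $b$. So $\dim U_I\leq E$ by
Lemma~\ref{lm:Generators}. By Lemma~\ref{lm:Bertini}(2), applied to $X'_I$,
restriction to $X'_{I\cup\{i\}}$ is injective on $U_I$. Hence when $I$
grows, either $k_I$ drops, or it stays the same and $\dim U_I$ does not
drop.

The pair $(k_I,\dim U_I)$ thus varies monotonically, and for $|I|\geq1$ it
takes at most $dE$ values. By the choice of $M$, there is an $l\geq 1$ such
that it is constant for $l\leq|I|\leq(d+1)l\leq M$. Let $k<d$ be the value
of $k_I$ in this range. There, all restriction maps $U_I\to U_{I'}$ with
$I\subseteq I'$ are isomorphisms.

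Next we glue. Choose disjoint sets $I_0,\ldots,I_d$ of size $l$, with union
$I_*$, and write $J_a:=J_{I_a}$. These ideals are generated by disjoint
parts of a homogeneous regular sequence. This has two consequences:
\begin{enumerate}
\item[(i)] $J_1\cap\cdots\cap J_d=J_1\cdots J_d$, so this intersection is
zero in degree $k$; and
\item[(ii)] elements $w_a\in R'/J_a$, $a=0,\ldots,d$, that agree pairwise
in $R'/(J_a+J_{a'})$ have a common lift to $R'$.
\end{enumerate}
Indeed, for ideals generated by disjoint sets of variables in a polynomial
ring both statements can be checked monomial by monomial, and they are
preserved by flat base change.

Let $U$ be the space of forms in $R'_k$ that vanish on
$Z_{I_1},\ldots,Z_{I_d}$, and let $U'\subseteq U$ consist of those that
also vanish on $Z_{I_0}$. Restriction $U\to U_{I_*}$ is injective: an
element of the kernel maps to zero in $U_{I_a}$ for each $a\geq1$, and so
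it is zero by (i). On the other hand, $U'\to U_{I_*}$ is surjective: the
preimages in the $U_{I_a}$ of an element of $U_{I_*}$ agree in each
$U_{I_a\cup I_{a'}}$, and so they have a common lift by (ii). We conclude
that $U=U'\neq0$.

Finally, $U$ does not depend on the $v_i$ with $i\in I_0$. So its elements
vanish on $Z_{I_0}$ for every general choice of these vectors. The pairs
$(z,(v_i)_{i\in I_0})$ with $z\in Z_{I_0}$ form a vector bundle over $Z$
that surjects onto $V^l$. Hence the general $Z_{I_0}$ sweep out a dense
subset of $Z$, and all elements of $U$ vanish on $Z$.
\end{proof}

\section{The existence of small subalgebras}\label{sec:Small}

The {\em strength} of a form $g\in R$ of positive degree is the least $t$
such that $g=\sum_{i=1}^t a_ib_i$ for forms $a_i,b_i\in R$ of positive
degree. It is infinite for nonzero linear forms. We keep the notation $N_x$
and $Y_v$ of the previous section.

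\begin{prop}\label{prop:Strength}
Assume $T(d-1)$. For every $b$ there exists a $B$ such that the following
holds if $R$ is $(d,B)$-large. Let $G\in S$ be a form of degree $d$, and
suppose that $\nabla G(x)\in N_x$ for all $x$ in an integral subvariety
$Z\subseteq X$ of codimension at most $b$. Then the image $g$ of $G$ in $R$
has strength at most $B$.
\end{prop}

\begin{proof}
We construct prime sequences $u^{(i)}$ of forms of degree less than $d$,
with zero sets $X_i\subseteq X$, and integral subvarieties
$Z_i\subseteq Z\cap X_i$, such that
\[ \codim(Z_i,X_i)\leq b-i. \]
The length $r_i$ of $u^{(i)}$ will be bounded in terms of $i$ and $d$. We
start with the empty sequence and $Z_0:=Z$, and we stop as soon as
$g\in(u^{(i)})$.

Suppose that $g\notin(u^{(i)})$, so that $G$ does not vanish on $X_i$. For
every $v$, the form $\partial_vG$ vanishes on $Z_i\cap Y_v$ by our
hypothesis. We claim that for general $v$ it does not vanish on
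$X_i\cap Y_v$. The pairs $(x,v)$ with $x\in X_i\cap Y_v$ form a vector
bundle over $X_i$ that surjects onto $V$, so it suffices to find one such
pair with $\partial_vG(x)\neq0$. Take $x\in X_i$ with $G(x)\neq0$, and let
$v$ be a vector representing $x$. By Euler's identity, $x\in Y_v$ and
$\partial_vG(v)=d\,G(v)\neq0$.

Proposition~\ref{prop:Lift} now yields a form $f$ of degree less than $d$
that vanishes on $Z_i$ but not on $X_i$. By $T(d-1)$ there is a prime
sequence $u^{(i+1)}$ such that $A:=K[u^{(i+1)}]$ contains $u^{(i)}$ and
$f$. Let $\fq\subseteq A$ be the prime ideal of elements vanishing on the
cone over $Z_i$. The ideal $\fq R$ strictly contains the prime ideal
$(u^{(i)})$, so $\hgt\fq\geq r_i+1$. A homogeneous system of parameters of
$A/\fq$ therefore has at most $r_{i+1}-r_i-1$ elements, and it cuts out the
set $Z_i\cap X_{i+1}$ in $Z_i$. So a component $Z_{i+1}$ of this set
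satisfies
\[ \codim(Z_{i+1},X_{i+1})\leq(n-r_{i+1})-(\dim Z_i-r_{i+1}+r_i+1)
=\codim(Z_i,X_i)-1, \]
as desired.

The process must stop at some $i\leq b$, and then $g$ has strength at most
$r_i$. Each $Z_i$ has codimension at most $r_i+b$ in $X$. So a single $B$,
depending only on $b$ and $d$, guarantees that the $Z_i$ are nonempty and
that all our uses of $T(d-1)$ and Proposition~\ref{prop:Lift} are
legitimate.
\end{proof}

The next lemma explains why equations of high degree are harmless, however
many there are.

\begin{lm}\label{lm:Constant}
Let $G_1,\ldots,G_r\in S$ be forms of positive degrees. Suppose that the
locus $C\subseteq X$ where
$\nabla G_1,\ldots,\nabla G_r,\nabla F_1,\ldots,\nabla F_s$ are linearly
dependent has dimension at least $r$. Then there exist a degree $\delta$,
an integral subvariety $Z\subseteq C$ with $\dim Z\geq\dim C-r+1$, and a
form
\[ G=\sum_{\deg G_i=\delta}\alpha_iG_i-\sum_{D_j=\delta}\beta_jF_j,
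\qquad\alpha_i,\beta_j\in K,\quad\alpha\neq0, \]
such that at each $x\in Z$ the gradient $\nabla G(x)$ lies in the span of
the $\nabla F_j(x)$ with $D_j<\delta$.
\end{lm}

\begin{proof}
In the bundle of lines in $\bigoplus_i\cO_X(-\deg G_i)$, let $P$ be the
reduced closed subset of pairs $(x,[\mu])$ for which there is a relation
\[ \sum_i\mu_i\nabla G_i(x)=\sum_j\lambda_j\nabla F_j(x). \]
Since the $\nabla F_j$ are independent everywhere on $X$, the set $P$ maps
onto $C$, and $\lambda$ depends regularly on $x$ and $\mu$. More precisely,
if $\cL$ is the dual of the tautological line bundle, then $\mu_i$ is a
section of $\cL(-\deg G_i)$ and $\lambda_j$ is a section of $\cL(-D_j)$ on
$P$.

Let $P'$ be a component of $P$ of dimension at least $\dim C$. While some
$\mu_i$ has a zero on $P'$ without vanishing identically, replace $P'$ by a
component of its zero set. The $\mu_i$ have no common zero, so this happens
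at most $r-1$ times. At the end, $P'$ is an integral projective variety of
dimension at least $\dim C-r+1\geq1$ on which each $\mu_i$ is zero or
nowhere zero. Say that $\mu_1$ is nowhere zero, and set
$\delta:=\deg G_1$. Then $P'$ lies in an affine bundle over $X$. So it is
finite over its image $Z$, and $\cO(1)$ is ample on $P'$.

The ratios $\mu_i/\mu_1$ and $\lambda_j/\mu_1$ are sections of
$\cO(\delta-\deg G_i)$ and $\cO(\delta-D_j)$ on $P'$. A nowhere vanishing
section of $\cO(a)$ exists only for $a=0$. Hence $\mu_i=0$ unless
$\deg G_i=\delta$, and in that case $\mu_i/\mu_1$ is a constant $\alpha_i$.
Similarly, $\lambda_j/\mu_1$ is zero if $D_j>\delta$, and a constant
$\beta_j$ if $D_j=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Small}]
Assume $T(0),\ldots,T(d-1)$. For each $r$, choose $t(r)\geq2r+2$ at least
as large as the constants of Proposition~\ref{prop:Strength} for $b=2r$ and
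the degrees $1,\ldots,d$. Call a sequence $g_1,\ldots,g_r$ of forms in $R$
of degrees between $1$ and $d$ {\em strong} if every nontrivial linear
combination of forms $g_i$ of equal degree has strength greater than
$t(r)$.

We claim that a strong sequence is prime if $R$ is $(d,t(r))$-large. Choose
lifts $G_i\in S$ and let $C$ be as in Lemma~\ref{lm:Constant}. If
$\dim C\geq n-r-1$, then that lemma yields a form $G$ and a subvariety $Z$
of codimension at most $2r$. Proposition~\ref{prop:Strength}, applied in
degree $\delta$, then shows that $\sum_i\alpha_ig_i$ has strength at most
$t(r)$, a contradiction. So $\dim C\leq n-r-2$. Every component of the
subscheme of $X$ defined by the $g_i$ has dimension at least $n-r$, and
outside $C$ this subscheme is smooth of dimension $n-r$. Hence the $g_i$
form a regular sequence, and the Cohen--Macaulay ring $R/(g_1,\ldots,g_r)$
is regular in codimension one. By Serre's criterion it is normal, and being
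connected graded it is a domain. This proves the claim.

Now start with the given $k$ forms, omitting constants. If the current
sequence has length $r$ and is not strong, then one of its members can be
replaced by at most $2t(r)$ forms of lower degree in such a way that the
generated subalgebra does not shrink. The vector that counts the forms of
degrees $d,d-1,\ldots,1$ decreases lexicographically in this step. There
are finitely many possible initial vectors, and each vector has finitely
many possible successors. By K\"onig's lemma, the process ends with a
strong sequence whose length is at most some $r_0=r_0(k,d)$. We take
$B:=\max_{r\leq r_0}t(r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Stillman}]
Write the generators of $I$ as $P_1(g),\ldots,P_k(g)$, where
$g=(g_1,\ldots,g_r)$ is the prime sequence of Theorem~\ref{thm:Small} and
the $P_i\in K[y_1,\ldots,y_r]$ are weighted homogeneous. Lift $g$ to a
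sequence $G$ of forms in $S$, and let $\tilde I$ be generated by the
$P_i(G)$. The sequence $(F,G)$ is regular, so $S$ is free over the
polynomial ring $K[F,G]$. Hence $F$ is a regular sequence on $S/\tilde I$.
The minimal free resolution of $K[y]/(P_1,\ldots,P_k)$ has length at most
$r\leq B$. By flatness, it yields the minimal resolutions of both $R/I$
over $R$ and $S/\tilde I$ over $S$.

Conversely, take an ideal generated by $k$ forms of degree at most $d$ in a
polynomial ring. By the case $s=0$, the quotient has projective dimension
at most $B$. Modulo general linear forms we obtain an ideal with the same
Betti table in at most $B$ variables. Substituting a regular sequence of
linear forms in $R$ for these variables realizes this table over $R$.
\end{proof}

\begin{re}
The same argument applies to the entries of a matrix. So over a
$(d,B(k,d))$-large ring, every graded module presented by a matrix with $k$
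entries of degree at most $d$ has finite projective dimension. If such a
module is maximal Cohen--Macaulay, then it is free.
\end{re}

\section{A converse to B\'ezout's theorem}\label{sec:Bezout}

In this section, $C_1,C_2,C_3$ depend only on $N$. We call forms vanishing
on an integral variety $Z$ {\em transversal along $Z$} if their gradients
are linearly independent at the generic point of $Z$. We will use the
following result of Chardin--Philippon \cite{CP}; see also Walsh
\cite{Walsh}.

\begin{thm}[\cite{CP,Walsh}]\label{thm:CP}
Every integral variety $Z\subseteq\PP^N$ of codimension $m$ is an
irreducible component of the zero set of forms $h_1,\ldots,h_m$ with
$\prod_i\deg h_i\leq C_1\deg Z$.
\end{thm}

\begin{lm}\label{lm:Transversal}
For $Z$ as in Theorem~\ref{thm:CP}, there are forms
$f_1,\ldots,f_m\in I_Z$, transversal along $Z$, with
$\prod_i\deg f_i\leq C_2\deg Z$.
\end{lm}

\begin{proof}
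Order the $h_i$ by increasing degree, and take $C_1$ to be an integer. Let
$(\cO,\fm)$ be the localization of $S$ at $I_Z$. By B\'ezout's theorem
\cite[\S12.3]{Fulton}, $\cO/(h_1,\ldots,h_m)$ has length at most $C_1$. We
construct the $f_i$ inductively, with $\deg f_i/\deg h_i$ bounded in terms
of $N$.

Given $f_1,\ldots,f_{i-1}$, the ring $\cO':=\cO/(f_1,\ldots,f_{i-1})$ is
regular of dimension $m-i+1$. So $\cO'/(h_{i+1},\ldots,h_m)$ has positive
dimension, and its quotient by $\fm^{C_1+1}$ has length greater than $C_1$.
Hence some $h_j$ with $j\leq i$ has order $\nu\leq C_1$ in $\cO'$. The
derivations
\[ h\mapsto\frac{\partial(f_1,\ldots,f_{i-1},h)}
{\partial(x_{a_1},\ldots,x_{a_i})}, \]
given by Jacobian determinants, generate the module of $K$-derivations of
$\cO'$. In characteristic zero, one of them therefore lowers the order of a
given nonzero element of $\fm\cO'$ by exactly one. They raise degrees by at
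most $\sum_{a<i}\deg f_a$. Applying $\nu-1$ of them to $h_j$, we obtain a
form $f_i$ of order one in $\cO'$.
\end{proof}

To pass from $\PP^N$ to $X$, we show that the gradient of an equation of
$X$ cannot be expressed along a large subvariety through gradients of forms
of much smaller degree.

\begin{lm}\label{lm:Chern}
Let $Z\subseteq X$ be integral and let $f_1,\ldots,f_r\in I_Z$ be
transversal along $Z$, where $r\leq\dim Z$. Suppose that, at the generic
point of $Z$, a combination $\sum_j\lambda_j\nabla F_j$ lies in the span of
the $\nabla f_i$. Then $D_j\leq2\sum_i\deg f_i$ for each $j$ with
$\lambda_j\neq0$.
\end{lm}

\begin{proof}
Fix such a $j$, and set $m:=\dim Z$ and $T:=\sum_i(\deg f_i-1)$. Choose an
integral projective variety $P$, birational over $Z$, on which the span of
the $\nabla f_i$ extends to a subbundle $\cN\subseteq V^*\otimes\cO_P$ of
rank $r$, and on which $\lambda$ extends to a line subbundle
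$\cL^{-1}\subseteq\bigoplus_a\cO_P(1-D_a)$. As $X$ is smooth, the gradients
make the latter sum a subbundle of $V^*\otimes\cO_P$. So $\cL^{-1}$ is a
subbundle of $\cN$, and $\cN\otimes\cL$ has a nowhere vanishing section.
With $\xi:=c_1(\cL)$ and $\sigma_i:=c_i(\cN^*)$, the vanishing of its top
Chern class gives
\begin{equation}\label{eq:Chern}
\sum_{i=0}^r(-1)^i\sigma_i\,\xi^{m-i}=0.
\end{equation}

The classes $\xi$ and $\sigma_1$ and the hyperplane class $H$ are nef. The
class $\xi-(D_j-1)H$ is effective, because $\lambda_j\neq0$. So is
$TH-\sigma_1$, because $\bigoplus_i\cO_P(1-\deg f_i)\to\cN$ is generically
an isomorphism. Hence $\xi^m>0$, and $\rho\xi-\sigma_1$ is an effective
rational class for $\rho:=T/(D_j-1)$. Furthermore, $\sigma_i$ and
$\sigma_1^i-\sigma_i$ are pulled back from nonnegative combinations of
Schubert classes, so they are effective by Kleiman's transversality
theorem. We find that
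\[ 0\leq\sigma_i\,\xi^{m-i}\leq\sigma_1^i\,\xi^{m-i}\leq\rho^i\xi^m. \]
Now \eqref{eq:Chern} implies $1\leq\rho+\cdots+\rho^r$. So $\rho>1/2$, that
is, $D_j\leq2T$.
\end{proof}

\begin{prop}\label{prop:Bezout}
Let $Z\subseteq X$ be integral of codimension $b$, with $\dim Z\geq b+s$.
Then there are forms $G_1,\ldots,G_b\in I_Z$ such that
$F_1,\ldots,F_s,G_1,\ldots,G_b$ are transversal along $Z$ and
\[ \prod_i\deg G_i\leq C_3\,\frac{\deg Z}{\deg X}. \]
\end{prop}

\begin{proof}
Set $m:=b+s$ and take $f_1,\ldots,f_m$ as in Lemma~\ref{lm:Transversal},
ordered by increasing degree. Their gradients form a basis of the conormal
space of $Z$ at its generic point. Let $\Phi$ be the subspace spanned by
the $\nabla F_j$. Let $i_1<\cdots<i_s$ be the indices $i$ at which the
dimension of
\[ \Phi_i:=\Phi\cap\langle\nabla f_1,\ldots,\nabla f_i\rangle \]
jumps, and let $G_1,\ldots,G_b$ be the $f_i$ with the other indices. Their
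gradients span a complement of $\Phi$. By Lemma~\ref{lm:Chern}, the
$a$-dimensional space $\Phi_{i_a}$ lies in the span of those $\nabla F_j$
with $D_j\leq2m\deg f_{i_a}$. Hence $D_a\leq2m\deg f_{i_a}$ for all $a$,
and
\[ \deg X\cdot\prod_i\deg G_i\leq(2m)^s\prod_i\deg f_i
\leq(2m)^sC_2\deg Z.\qedhere \]
\end{proof}

\section{Subvarieties of bounded degree}\label{sec:Subvarieties}

The constant $C_3$ grows with $N$, so we cannot feed
Proposition~\ref{prop:Bezout} into Theorem~\ref{thm:Small} directly. We
apply it to a linear section of fixed dimension and lift the result, by a
classical type of argument; compare \cite{CC}.

Fix integers $h\geq0$ and $\Delta$. An {\em envelope} of an integral
subvariety $Z$ of a projective space is an integral subvariety
$W\supseteq Z$ of that space with $\dim W=\dim Z+h$ and $\deg W\leq\Delta$.
If $\dim Z\geq2$, then by Bertini's theorem distinct envelopes of $Z$ cut
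out distinct envelopes of a general hyperplane section of $Z$.

\begin{lm}\label{lm:Envelope}
Let $Z\subseteq\PP^N$ be integral with $\dim Z\geq3$. Suppose that a
general hyperplane section of $Z$ has an envelope, and that a general
linear section of codimension two has at most one. Then $Z$ has an
envelope.
\end{lm}

\begin{proof}
For a general hyperplane $H$, the envelope $W_H$ of $Z\cap H$ is unique. As
the characteristic is zero, $H\mapsto W_H$ is a rational map to a Chow
variety. So the $W_H$ are the fibres of an irreducible family $\cW$ over a
dense open set $\Omega$ of hyperplanes. Let $q:\cW\to\PP^N$ be the natural
map and let $W\supseteq Z$ be the closure of its image.

For general $H$ and $H'$, both $W_H\cap H'$ and $W_{H'}\cap H$ are
envelopes of $Z\cap H\cap H'$, so they are equal. Fix a general $H$. By
Bertini's theorem, $q^{-1}(H)$ is irreducible and its image is dense in
$W\cap H$. It surjects onto $\Omega$, and its fibre $W_{H'}\cap H$ over a
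general $H'$ lies in $W_H$. Hence $W\cap H=W_H$, and $W$ is an envelope of
$Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Subvarieties}]
Suppose that there is a sequence of counterexamples $(X,Z)$ with fixed
$b,s,e$ and with $n\to\infty$. After passing to a subsequence, there is an
$a$ such that $D_1,\ldots,D_a$ are constant while $D_{a+1},\ldots,D_s$ tend
to infinity. Set $h:=s-a$ and $m:=b+s+2$. Below, ``bounded'' means bounded
along the sequence, and we freely discard finitely many terms.

Let $\Lambda$ be a general linear subspace for which
$Z_\Lambda:=Z\cap\Lambda$ has dimension $m$ or $m+1$. Then $\dim\Lambda$ is
bounded, $Z_\Lambda$ is integral, and $X\cap\Lambda$ is a smooth complete
intersection. Proposition~\ref{prop:Bezout} gives forms $G_1,\ldots,G_b$ on
$\Lambda$ of bounded degrees. Let $W_\Lambda$ be the component containing
$Z_\Lambda$ of the zero set in $\Lambda$ of
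$F_1,\ldots,F_a,G_1,\ldots,G_b$. By transversality it has dimension
$\dim Z_\Lambda+h$, and $Z_\Lambda$ is a component of $X\cap W_\Lambda$.
Its degree is at most some bounded $\Delta$, so it is an envelope of
$Z_\Lambda$.

We claim that it is the only one. Otherwise $h\geq1$, and $Z_\Lambda$ lies
in a component $W'$ of the intersection of two envelopes, with
$\deg W'\leq\Delta^2$ and $\codim(Z_\Lambda,W')\leq h-1$. Now $Z_\Lambda$
is a component of the subset of $W'$ defined by all the $F_j$ and $G_i$. By
B\'ezout's theorem, its degree is at most $\deg W'$ times the product of
the $h-1$ largest degrees of these forms. So
\[ \deg Z/\deg X\leq\Delta^2/D_{a+1}\to0. \]
But Proposition~\ref{prop:Bezout}, applied in $\Lambda$, shows that this
ratio is at least $1/C_3$. This proves the claim.

It follows that all general linear sections of $Z$ of dimension at least
$m$ have at most one envelope. By repeated use of Lemma~\ref{lm:Envelope},
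$Z$ itself has an envelope $W_0$, and $W_0\cap\Lambda=W_\Lambda$. Hence $Z$
is a component of $X\cap W_0$. The set $W_0$ is cut out by forms of degree
$\Delta$. If $f_1,\ldots,f_b$ are general forms of that degree vanishing on
$W_0$, then the prime ideal $\fp\subseteq R$ of $Z$ is minimal over
$(f_1,\ldots,f_b)R$.

As $c_\Delta(R)\leq s$ and $n\to\infty$, Theorem~\ref{thm:Small} yields a
prime sequence $g$ of length at most $n$ such that $A:=K[g]$ contains the
images of the $f_i$. Set $\fq:=\fp\cap A$. The ideal $\fq R$ is prime by
Lemma~\ref{lm:Extend}, and it lies between $(f_1,\ldots,f_b)R$ and $\fp$.
So $\fp=\fq R$. Lift $g$ to $S$, and let $\tilde\fp\subseteq S$ be the
ideal generated by the resulting copy of $\fq$. As in the proof of
Corollary~\ref{cor:Stillman}, $F_1,\ldots,F_s$ is a regular sequence on
$S/\tilde\fp$. The quotient by this sequence is the domain $R/\fp$, so the
graded ring $S/\tilde\fp$ is a domain as well. The variety $W$ defined by
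$\tilde\fp$ has the required properties.

Finally, suppose that $Z$ is a local complete intersection. The forms $g$
have a common zero in $X$, and it lies in $Z$. At a nonzero point of the
cone above this zero, the local ring of $R/\fp$ is a complete intersection,
and it is flat over the localization of $A/\fq$ at its homogeneous maximal
ideal. The complete intersection property descends along flat local
homomorphisms \cite{Avramov}. So $\fq$, and with it $\fp$, is generated by
$b$ forms, and $Z$ is a complete intersection. Thus $(X,Z)$ is not a
counterexample, and this contradiction proves the theorem.
\end{proof}

\end{document}
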